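# Effective equidistribution of translates of tori without effective Ratner theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sarkar proved that large translates of compact torus orbits equidistribute at a polynomial rate in many arithmetic quotients of rank at most two. He also obtained a power saving in the count of integral $3\times3$ matrices with given characteristic polynomial. His proof rests on the effective Ratner theorem of Lindenstrauss, Mohammadi, Wang and Yang. We give a short proof of both results that uses no form of Ratner's theorem. The analytic inputs are exponential mixing, quantitative nondivergence and van der Corput's lemma.

## 1. Introduction

Let $G=\mathbf G(\mathbb R)^\circ$, with $\mathbf G$ a semisimple $\mathbb Q$-group, be locally isomorphic to one of
$$\mathrm{SO}(n,1)^\circ\ (n\ge2),\quad \mathrm{SL}_2(\mathbb R)\times \mathrm{SL}_2(\mathbb R),\quad \mathrm{SL}_3(\mathbb R),\quad \mathrm{SU}(2,1),\quad \mathrm{Sp}_4(\mathbb R).$$
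Let $\Gamma$ be an arithmetic lattice, and let $\mu_X$ be the invariant probability measure on $X=G/\Gamma$. Fix an Iwasawa decomposition $G=KAW$ and put $M=Z_K(A)$. Fix a $\Gamma$-invariant lattice $\mathfrak g_{\mathbb Z}\subset\mathfrak g$. The height $\operatorname{ht}(g\Gamma)$ is the reciprocal of the length of a shortest nonzero vector of $\operatorname{Ad}(g)\mathfrak g_{\mathbb Z}$.

A nonzero $N\in\mathfrak w=\operatorname{Lie}W$ is *$\epsilon$-regular* if $\|N_\alpha\|\ge\epsilon\|N\|$ for every simple restricted root $\alpha$. The Sobolev norm $\mathcal S$ is specified in §2.

We reprove the two main theorems of Sarkar [S, Theorems 1.4 and 1.1].

**Theorem A.** *There are $C,\kappa>0$, depending only on $X$, with the following property. Let $Ax_0$ be a periodic orbit and $\mu$ the invariant probability measure on $AM^\circ x_0$. Let $g\in K\exp(N)A$, where $N$ is $\epsilon$-regular and $\|N\|\gg_{X,\operatorname{ht}(Ax_0)}\epsilon^{-C}$. Then for all $\phi\in C_c^\infty(X)$,*
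$$\Big|\int\phi(gx)\,d\mu(x)-\int\phi\,d\mu_X\Big|\le\mathcal S(\phi)\,\epsilon^{-C}\|N\|^{-\kappa}.$$

**Theorem B.** *There is an absolute $\kappa>0$ with the following property. Let $p\in\mathbb Z[t]$ be a monic irreducible cubic with real roots, and fix any norm on $\mathrm{Mat}_3(\mathbb R)$. Let $\mathcal B_T$ be the set of real matrices with characteristic polynomial $p$ and norm less than $T$. Then*
$$\#\big(\mathcal B_T\cap\mathrm{Mat}_3(\mathbb Z)\big)=\operatorname{vol}(\mathcal B_T)+O(T^{3-\kappa})=c_pT^3+O(T^{3-\kappa}).$$
*Here $\operatorname{vol}$ is the suitably normalized conjugation-invariant measure. The constant $c_p>0$ and the implied constants depend on $p$ and the norm.*

### Previous work

Without rates, these results go back to Eskin, Mozes and Shah [EMS1], who used Ratner's theorem [R]. For orbits of symmetric subgroups, spectral theory or mixing suffices [DRS, EM, BO]. This does not cover $\mathrm{SL}_3(\mathbb R)$, $\mathrm{SU}(2,1)$ or $\mathrm{Sp}_4(\mathbb R)$.

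For these three groups, the only proof I know is that of [S]. It combines a quantitative theory of limiting Lie algebras, a count of periodic orbits of intermediate subgroups, and the effective equidistribution theorem of [LMWY], which extends [LMW]. That theorem in turn needs a closing lemma, Margulis functions and a restricted projection theorem.

### What is new

We use none of those tools and no result of [S]. They are replaced by Proposition 3.1, which has an elementary proof. It shows that a nondivergent measure which is almost invariant under the centralizer of a regular nilpotent element is almost invariant under $W$. Mixing then gives the following statement, which implies both theorems.

**Theorem C.** *Let $\mu$ be an $AM^\circ$-invariant probability measure supported in $\{\operatorname{ht}\le H\}$, with $H\geq1$. Let $w\in W$ and $Y\in\mathfrak a\oplus\mathfrak m$ with $\|Y\|\le1$. If $n=\operatorname{Ad}(w)Y-Y$ is $\epsilon$-regular, then for all $\phi\in C_c^\infty(X)$,*
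$$|w\mu(\phi)-\mu_X(\phi)|\ll\mathcal S(\phi)\,(H/\epsilon)^C\|n\|^{-\kappa}.$$
*All constants depend only on $X$.*

Arithmeticity is used only to control the cusps, so Theorems A and C also hold for every cocompact lattice. I make no attempt to optimize $\kappa$.

The idea is as follows. Two nearby orbits of a unipotent group $U$ drift apart polynomially along a one-parameter group $V$. If $\phi$ is nearly an eigenfunction of $V$, the drift multiplies $\phi$ by a polynomial phase. Different phases are almost orthogonal, so points with large $U$-averages at every scale must cluster tightly. Discreteness of $\Gamma$ forbids this. The resulting saving is small, but it can be iterated.

Polynomial drift is the mechanism of Margulis and Ratner, and almost invariance is used as in [EMV]. The use of frequencies is in the spirit of Dolgopyat [D] and of the high–low method [GSW]. Lemmas 2.1 and 2.2 and §5 are standard arguments, following [EMS2], [KM1] and [DRS, EM] respectively.

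## 2. Preliminaries

The exponents $C$ (large) and $\kappa$ (small) may change from line to line. They and all implied constants depend only on $X$, except in §5.

Give $\mathfrak g$ the inner product defined by the Cartan involution $\theta$. Let $d$ be the associated right-invariant metric on $G$, and also the induced metric on $X$. Write
$$B(\rho)=\{g:d(g,1)\le\rho\},\qquad \|g\|=\max\|\operatorname{Ad}(g^{\pm1})\|.$$
Let $X_\eta$ be the set of points whose stabilizer meets $B(\eta)$ trivially.

Put $\|\phi\|_{\rm Lip}=\|\phi\|_\infty+\operatorname{Lip}\phi$. Let $\mathcal S(\phi)$ be the sum of $\|\phi\|_{\rm Lip}$ and an $L^2$ Sobolev norm of sufficiently high order, depending only on $\dim G$. The Sobolev norms used in [S, LMWY] likewise dominate $\|\cdot\|_{\rm Lip}$. Replacing $\phi$ by $\phi\circ g$ multiplies either norm by $O(\|g\|^C)$.

Let $\mathsf h\in\mathfrak a$ take the value $1$ on every simple root, and put $a_t=\exp(t\mathsf h)$. The eigenspaces of $\operatorname{ad}\mathsf h$ give an orthogonal grading
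$$\mathfrak g=\bigoplus_{|i|\le r}\mathfrak g_i,\qquad \mathfrak g_0=\mathfrak a\oplus\mathfrak m,\qquad \mathfrak w=\bigoplus_{i>0}\mathfrak g_i.$$
Here $r=2$ for $\mathrm{SL}_3(\mathbb R)$ and $\mathrm{SU}(2,1)$, $r=3$ for $\mathrm{Sp}_4(\mathbb R)$, and $r=1$ otherwise.

We quote three classical facts.

**(F1) Exponential mixing** ([KM1, §2.4]; see also [KS]). For $t\geq0$,
$$|\mu_X((\phi\circ a_t)\psi)-\mu_X(\phi)\mu_X(\psi)|\ll e^{-\kappa t}\mathcal S(\phi)\mathcal S(\psi).$$

**(F2) Nondivergence** ([KM2, Theorem 5.2, with Lemma 3.1 and Proposition 3.4]). Let $\mathcal F$ be a finite-dimensional space of analytic functions on $\mathfrak a$. There are a ball $\Omega\subset\mathfrak a$ and $\kappa>0$ with the following property. Let $\Psi:\mathfrak a\to\mathrm{GL}(\mathfrak g)$ have all its matrix coefficients on $\bigwedge\mathfrak g$ in $\mathcal F$, and let $0<\rho\le1$. Suppose $\sup_{Y\in\Omega}\|\Psi(Y)v\|\ge\rho$ for every nonzero wedge $v$ of vectors of $\mathfrak g_{\mathbb Z}$. Then the proportion of $Y\in\Omega$ for which $\Psi(Y)\mathfrak g_{\mathbb Z}$ has a nonzero vector shorter than $s$ is $O_{\mathcal F}((s/\rho)^\kappa)$.

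**(F3) Van der Corput's lemma** ([SW, Proposition 2.1]). Let $P$ be a real polynomial of degree at most $5$ on a fixed Euclidean space, with $P(0)=0$ and coefficient norm $\|P\|$. For $\chi$ supported in a fixed ball,
$$\Big|\int\chi e^{iP}\Big|\ll\|\chi\|_{C^1}\|P\|^{-1/5}.$$

For $H\ge1$, call a probability measure $\nu$ on $X$ **$H$-tame** if
$$g\nu(X\smallsetminus X_\eta)\le H\eta^\tau\qquad\text{for all }g\in G,\ \eta>0.$$
The exponent $\tau\in(0,1]$ is fixed by the next lemma. Translates of an $H$-tame measure are $H$-tame.

**Lemma 2.1.** *For a suitable $\tau$, every $A$-invariant probability measure $\mu$ supported in $\{\operatorname{ht}\le H\}$ is $O(H^C)$-tame.*

*Proof.* By $A$-invariance we may take $g=kw\in KW$. Let $g_0\Gamma\in\operatorname{supp}\mu$, and let $v$ be a nonzero wedge of vectors of $\operatorname{Ad}(g_0)\mathfrak g_{\mathbb Z}$. By Minkowski's theorem, $\|v\|\gg H^{-C}$.

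Decompose $v=\sum v_\xi$ into weight vectors for $A$. The functions $e^{\xi(Y)}$ are linearly independent on $\Omega$, and the $\xi$-component of $wv_\xi$ is $v_\xi$. Hence
$$\sup_{Y\in\Omega}\|kw\exp(Y)v\|\gg\max_\xi\|wv_\xi\|\gg\|v\|\gg H^{-C}.$$
Apply (F2) to $\Psi(Y)=\operatorname{Ad}(g\exp(Y)g_0)$ and integrate over $\mu$. By $A$-invariance, $g\mu\{\operatorname{ht}>1/s\}\ll H^Cs^\kappa$.

If $\operatorname{ht}(x)\le1/s$, the lattice in $\mathfrak g$ attached to $x$ has a basis of vectors of length $O(s^{-C})$. An element of the stabilizer of $x$ within a small multiple of $s^{C+1}$ of the identity moves each basis vector by less than $s$, and so fixes it. Such an element lies in the finite centre and is therefore trivial. Thus $x\notin X_\eta$ implies $\operatorname{ht}(x)\gg\eta^{-\kappa}$, and the lemma follows. ∎

Let $U=\exp\mathfrak u$ be a subgroup of $W$. Call $\nu$ **$\delta$-invariant under $U$** if
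$$|\nu(\phi\circ\exp Z)-\nu(\phi)|\le\delta\|\phi\|_{\rm Lip}\qquad\text{for all }\phi\text{ and all }Z\in\mathfrak u\text{ with }\|Z\|\le1.$$
Any $u\in U$ is a product of $O(\|u\|^C)$ equal steps of this kind, and $uv=v(v^{-1}uv)$. So for all $u\in U$ and all $v$ normalizing $U$,
$$|\nu(\phi\circ uv)-\nu(\phi\circ v)|\ll\delta\,(\|u\|\|v\|)^C\|\phi\|_{\rm Lip}.\tag{1}$$

**Lemma 2.2.** *If $\nu$ is $H$-tame and $\delta$-invariant under $W$, then $|\nu(\phi)-\mu_X(\phi)|\ll H\delta^\kappa\mathcal S(\phi)$.*

*Proof.* This is Margulis's thickening argument. Assume $\mathcal S(\phi)=1$ and $\delta<1$. Let $u\in W$ be random, with a fixed smooth compactly supported density. By (1),
$$\nu(\phi)=\int\mathbb E\,\phi(a_tux)\,d(a_{-t}\nu)(x)+O(\delta e^{Ct}).$$
The points outside $X_\eta$ contribute $O(H\eta^\tau)$.

Fix $x\in X_\eta$. Let $b$ be an independent random element of the opposite parabolic subgroup $MAW^-$, whose density is a smooth bump of radius $\eta$. Conjugation by $a_t$ does not expand this subgroup, so $\phi(a_tbux)=\phi(a_tux)+O(\eta)$.

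The element $bu$ has a smooth density on a bounded subset of $G$. On that set, $g\mapsto gx$ is $O(\eta^{-\dim G})$-to-one. So $bux$ has a density $\psi$ with $\mathcal S(\psi)\ll\eta^{-C}$, and (F1) gives
$$|\nu(\phi)-\mu_X(\phi)|\ll\delta e^{Ct}+H\eta^\tau+\eta^{-C}e^{-\kappa t}.$$
Take $e^t=\delta^{-1/(2C)}$ and $\eta=e^{-\kappa t/(2C)}$. ∎

## 3. Extra invariance

In this section $r\in\{2,3\}$. Then $\mathfrak g_0$ is abelian, and $\dim\mathfrak g_i$ equals $2$ for $|i|\le1$ and $1$ for $2\le|i|\le r$.

Fix $\mathsf e\in\mathfrak g_1$ whose simple root components $\mathsf e_\alpha$ are all nonzero. The vectors $[\mathsf e_\alpha,\theta\mathsf e_\alpha]$ span $\mathfrak a$, so some combination $\mathsf f$ of the $\theta\mathsf e_\alpha$ satisfies $[\mathsf e,\mathsf f]=2\mathsf h$. By the representation theory of $\mathfrak{sl}_2$, $\mathfrak g$ has a basis $\mathsf e,\mathsf h,\mathsf f,Y_{-r},\dots,Y_r$, with $Y_i\in\mathfrak g_i$ and
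$$[\mathsf e,Y_i]=Y_{i+1},\qquad[\mathsf f,Y_{i+1}]\in\mathbb R^\times Y_i\qquad(-r\le i<r).$$
Put
$$\mathfrak u_m=\langle\mathsf e,Y_{m+1},\dots,Y_r\rangle,\qquad U_m=\exp\mathfrak u_m.$$
Then $\mathfrak u_{r-1}=\ker\operatorname{ad}\mathsf e$ and $\mathfrak u_0=\mathfrak w$.

**Proposition 3.1.** *Let $1\le m<r$. If $\nu$ is $H$-tame and $\delta$-invariant under $U_m$, then $\nu$ is $O(H\delta^\kappa)$-invariant under $U_{m-1}$.*

Write $U=U_m$, $\mathfrak u=\mathfrak u_m$ and $v_y=\exp(yY_m)$. Let $Q$ be the connected group with Lie algebra $\mathbb R\mathsf h\oplus\mathbb RY_m\oplus\mathfrak u$. It normalizes $U$. Its Lie algebra has the complement
$$\mathfrak c=\langle\mathsf f,Y_{-r},\dots,Y_{m-1}\rangle.$$
Every $g$ near $1$ is uniquely $q\exp Z$, with $q\in Q$ near $1$ and $Z=Z(g)\in\mathfrak c$ near $0$.

For $Z\in\mathfrak c$ and $u\in U$, let $P_Z(u)$ be the $Y_m$-coordinate of $\operatorname{Ad}(u)Z$. This is a polynomial in $\log u$ of degree at most $m+r\le5$, with no constant term.

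The linear map $Z\mapsto P_Z$ is injective. Indeed, for $Z=z\mathsf f+\sum z_iY_i$ we have
$$P_Z(\exp s\mathsf e)=\sum_{i<m}z_i\frac{s^{m-i}}{(m-i)!}.$$
So $P_Z=0$ forces all $z_i=0$. Differentiating along $Y_{m+1}$ then gives $z=0$. By (F3), for $\chi$ supported in $U\cap B(4)$,
$$\Big|\int_U\chi\,e^{iP_Z}\,du\Big|\ll\|\chi\|_{C^1}\min(1,\|Z\|^{-1/5}).\tag{2}$$

We use parameters
$$R\text{ sufficiently large},\qquad L=R^{24},\qquad\Lambda\ge L,\qquad R^{-1}\le|\lambda|\le R.$$
Put $\rho=\Lambda^{-25}$ and $a=a_{\log R}$. In the next two lemmas, $\phi:X\to\mathbb C$ is an approximate eigenfunction of $v_y$, in the sense that for all $x$ and $y$,
$$|\phi|\le1,\qquad\operatorname{Lip}\phi\le\Lambda,\qquad|\phi(v_yx)-e^{i\lambda y}\phi(x)|\le|y|/L.\tag{3}$$

### Drift is a polynomial phase

For $g$ near $1$, define
$$\omega_j(g)=\lambda R^{mj}\operatorname{Ad}(a^{-j})Z(g)\in\mathfrak c.$$
Note that $\|\omega_{j+1}(g)\|\le R^5\|\omega_j(g)\|$.

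**Lemma 3.2.** *Suppose $R^j\ge\Lambda^4$, $g\in B(2\rho)$ and $\|\omega_j(g)\|\le R^{21}$.*

*(a) We have $d(a^{-j}ga^j,1)\ll\Lambda^{-3}$.*

*(b) If $g'$ satisfies the same hypotheses, then $\|\omega_j(gg'^{-1})\|\ll\|\omega_j(g)-\omega_j(g')\|$.*

*(c) If $\chi$ is supported in $U\cap B(4)$ and $\|\chi\|_{C^1}\ll1$, then for every $x\in X$,*
$$\int_U\chi(u)\,\phi(a^jua^{-j}gx)\,du=\int_U\chi(u)\,e^{iP_{\omega_j(g)}(u)}\,\phi(a^jua^{-j}x)\,du+O(R^{-2}).$$

*Proof.* Write $g=q\exp Z$, $\tilde q=a^{-j}qa^j$ and $\tilde Z=\operatorname{Ad}(a^{-j})Z$. The Lie algebra of $Q$ has no negative weights, so $d(\tilde q,1)\ll\rho$. Also
$$\|\tilde Z\|\le R^{22-mj}\le\Lambda^{-3}.$$
This proves (a).

(b) Each weight component of $\operatorname{Ad}(a_{-s})Z$ is monotone in $s$. So $a_{-s}gg'^{-1}a_s$ stays within $O(\Lambda^{-3})$ of $1$ for $0\le s\le j\log R$. Conjugation by $a_s$ preserves $Q$ and $\mathfrak c$. By uniqueness of the local coordinates and continuity in $s$,
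$$\operatorname{Ad}(a^{-j})Z(gg'^{-1})=Z(a^{-j}gg'^{-1}a^j)=Z\big(\tilde q'\exp(\tilde Z)\exp(-\tilde Z')\,\tilde q'^{-1}\big).$$
The last equality drops the left factor $\tilde q\tilde q'^{-1}\in Q$. The right side is $O(\|\tilde Z-\tilde Z'\|)$.

(c) Let $u$ range over a bounded subset of $U$, and put $u_1=\tilde q^{-1}u\tilde q\in U$. Factor
$$\exp(\operatorname{Ad}(u_1)\tilde Z)=\exp(Z_1)\,v_y\,\exp(Z_2),\qquad Z_1\in\mathfrak c\oplus\mathbb R\mathsf h,\quad Z_2\in\mathfrak u.$$
Here $Z_1$, $y$ and $Z_2$ are smooth functions of $u$ with $C^1$ norm $O(\|\tilde Z\|)$. Put $u'=\exp(Z_2)u_1$. Then $y=P_{\tilde Z}(u')+O(\|\tilde Z\|^2)$, and
$$a^jua^{-j}g=q\,\exp\big(\operatorname{Ad}(a^j)Z_1\big)\;v_{R^{mj}y}\;a^ju'a^{-j}.$$

The weights of $Z_1$ are at most $m-1$, so the first two factors on the right are within $O(\Lambda^{-3})$ of $1$. Moreover,
$$R^{mj}|y|\ll R^{22},\qquad\lambda R^{mj}y=P_{\omega_j(g)}(u')+O(\Lambda^{-2}).$$
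By (3),
$$\phi(a^jua^{-j}gx)=e^{iP_{\omega_j(g)}(u')}\phi(a^ju'a^{-j}x)+O(R^{-2}).$$
The map $u\mapsto u'$ is $O(\Lambda^{-3})$-close to the identity in $C^1$. Changing variables proves (c). ∎

### A small saving

Let $J$ be the least integer with $R^J\ge\Lambda^{600}$. Let $u_1,\dots,u_J$ be independent random elements of $U$, with a fixed smooth density supported in the exponential of the unit ball. Put
$$\mathbf u=(au_1a^{-1})(a^2u_2a^{-2})\cdots(a^Ju_Ja^{-J}).$$
Then $\|\mathbf u\|\le\Lambda^C$.

**Lemma 3.3.** *If $\phi$ satisfies (3) and $a^{-J}x\in X_{1/\Lambda}$, then*
$$|\mathbb E\,\phi(\mathbf ux)|\le2/R+\mathbb P(\mathbf ux\notin X_{1/\Lambda}).$$

*Proof.* Suppose not, and put $z=\mathbf ux$.

*Step 1: many points have large averages at every scale.* Let
$$M_j=\mathbb E[\phi(z)\mid u_{j+1},\dots,u_J].$$
Then $M_J,M_{J-1},\dots,M_0$ is a martingale bounded by $1$. Stop it when its modulus is first at most $1/R$. This gives
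$$|M_J|\le1/R+\mathbb P(|M_j|>1/R\text{ for all }j).$$
Hence the event
$$\mathcal E=\{z\in X_{1/\Lambda},\ \text{and }|M_j|>1/R\text{ for all }j\}$$
has probability at least $1/R$.

For $j\ge1$, write the product of the first $j$ factors of $\mathbf u$ as $a^jb_ja^{-j}$. Then $b_j=(a^{-1}b_{j-1}a)u_j$, with $b_0=1$. So $b_j\in B(2)$, and its density $\sigma_j$ has bounded $C^1$ norm. A change of variables gives
$$M_j=\int_U\chi_j(u)\,\phi(a^jua^{-j}z)\,du,\qquad\chi_j(u)=\sigma_j(ub_j).\tag{4}$$
The random weight $\chi_j$ satisfies the hypotheses of Lemma 3.2(c).

*Step 2: these points cluster.* Let $j_0$ be the least integer with $R^{j_0}\ge\Lambda^4$, so that $R^{j_0}\le\Lambda^5$. Since $X$ has finite volume and dimension at most $10$, the set $X_{1/\Lambda}$ is covered by $O(\rho^{-10})$ balls of radius $\rho$. So there are a point $z_0$ and an event $\mathcal E_{j_0}\subset\mathcal E$, of probability at least $\Lambda^{-252}$, on which $z=gz_0$ with a random $g\in B(\rho)$. On this event, $\|\omega_{j_0}(g)\|\ll R^{1+5j_0}\rho\le R$.

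We construct events $\mathcal E_{j_0}\supset\dots\supset\mathcal E_J$ and nonrandom centres $g_j\in B(\rho)$, with $g_{j_0}=1$, such that
$$\|\omega_j(gg_j^{-1})\|\le R^{16}\ \text{ on }\mathcal E_j,\qquad\mathbb P(\mathcal E_{j+1})\ge R^{-5/2}\,\mathbb P(\mathcal E_j).\tag{5}$$

Given $\mathcal E_j$, put $\omega=\omega_{j+1}(gg_j^{-1})$. On $\mathcal E_j$ we have $\|\omega\|\le R^{21}$, so (4) and Lemma 3.2(c) give
$$\Big|\int_U\chi_{j+1}\,e^{iP_\omega}\,\Phi\,du\Big|\ge\frac1{2R},\qquad\Phi(u)=\phi(a^{j+1}ua^{-j-1}g_jz_0).$$
The function $\Phi$ is bounded by $1$ and is not random.

Choose a random $\zeta$ of modulus $1$ that makes this integral positive. Take the expectation over $\mathcal E_j$ and apply Cauchy–Schwarz in $u$. Expanding the square and using (2), we get
$$\frac{\mathbb P(\mathcal E_j)^2}{R^2}\ll\int_U\Big|\mathbb E\big[1_{\mathcal E_j}\zeta\,\chi_{j+1}e^{iP_\omega}\big]\Big|^2du\ll\iint_{\mathcal E_j\times\mathcal E_j}\min\big(1,\|\omega-\omega'\|^{-1/5}\big)\,d\mathbb P\,d\mathbb P.$$
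Here primes refer to the second outcome.

Pairs with $\|\omega-\omega'\|>R^{15}$ contribute at most $R^{-3}\mathbb P(\mathcal E_j)^2$, which is negligible. So we can fix the second outcome in $\mathcal E_j$ so that
$$\mathcal E_{j+1}=\mathcal E_j\cap\{\|\omega-\omega'\|\le R^{15}\}$$
has probability $\gg R^{-2}\mathbb P(\mathcal E_j)$. Put $g_{j+1}=g'$. Lemma 3.2(b), applied to $gg_j^{-1}$ and $g'g_j^{-1}$, gives $\|\omega_{j+1}(gg_{j+1}^{-1})\|\ll R^{15}$ on $\mathcal E_{j+1}$. Since $R$ is large, (5) follows. In particular,
$$\mathbb P(\mathcal E_J)\ge\Lambda^{-252}R^{-5J/2}.\tag{6}$$

*Step 3: discreteness forbids such a cluster.* Put $x_1=a^{-J}x$. On $\mathcal E_J$ we have
$$b_Jx_1=\tilde g\,(a^{-J}g_Jz_0),\qquad\tilde g=a^{-J}gg_J^{-1}a^J.$$
By (5) and Lemma 3.2(a), $d(\tilde g,1)\ll\Lambda^{-3}$.

Since $\dim U\le3$, we can cover $U\cap B(2)$ by $O(\Lambda^6)$ sets of diameter $\Lambda^{-2}$. Consider two outcomes in $\mathcal E_J$ with $b_J$ and $b_J'$ in the same set. The element $b_J^{-1}\tilde g\tilde g'^{-1}b_J'$ fixes $x_1\in X_{1/\Lambda}$ and is within $O(\Lambda^{-2})$ of $1$. It is therefore trivial, so
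$$b_Jb_J'^{-1}=a^{-J}gg'^{-1}a^J\in a^{-J}(U\cap B(1))a^J.$$

The last set has Haar measure $O(R^{-3J})$, because $\operatorname{Ad}(a)$ has determinant at least $R^3$ on $\mathfrak u$. As $b_J$ has bounded density,
$$\mathbb P(\mathcal E_J)\ll\Lambda^6R^{-3J}.$$
This contradicts (6), since $R^{J/2}\ge\Lambda^{300}$. ∎

### Iterating the saving

*Proof of Proposition 3.1.* Define
$$\Pi\phi(x)=\frac1{2L}\int_{-L}^Le^{-i\lambda y}\phi(v_yx)\,dy,$$
$$\Delta_k(\Lambda)=\sup\big\{|\nu(\Pi^k\phi)|:\ |\phi|\le1,\ \operatorname{Lip}\phi\le\Lambda\big\}.$$
We claim that for $1\le k\le26$ and $\Lambda\ge L$,
$$\Delta_k(\Lambda)\le\frac2R\,\Delta_{k-1}(\Lambda^C)+O\big(H\Lambda^{-\tau}+\delta\Lambda^C\big).\tag{7}$$

Let $|\phi|\le1$ and $\operatorname{Lip}\phi\le\Lambda$. Then $\psi=\Pi\phi$ satisfies (3) with some fixed power $\Lambda_1\ge\Lambda$ of $\Lambda$ in place of $\Lambda$. Take $J$ and $\mathbf u$ corresponding to $\Lambda_1$, and put $\psi_1(x)=\mathbb E\,\psi(\mathbf ux)$.

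The number $\nu(\Pi^{k-1}\psi)$ is an average of $e^{-i\lambda y}\nu(\psi\circ v_y)$ over $|y|\le25L$. By (1), replacing $\psi$ by $\psi_1$ changes it by $O(\delta\Lambda^C)$.

Write $\psi_1=\frac2R\phi_1+\phi_2$, where $\frac2R\phi_1(x)$ is the point of the closed disc of radius $2/R$ nearest to $\psi_1(x)$. Then $|\phi_1|\le1$ and $\operatorname{Lip}\phi_1\le\Lambda^C$. By Lemma 3.3,
$$|\phi_2(x)|\le1_{\{a^{-J}x\notin X_{1/\Lambda_1}\}}+\mathbb P(\mathbf ux\notin X_{1/\Lambda_1}).$$
Tameness gives $\nu(|\phi_2|\circ v_y)\le2H\Lambda^{-\tau}$ for every $y$. This proves (7).

Apply (7) twenty-six times, starting from $\Lambda=R^{26/\tau}$, and use $\Delta_0\le1$. For $\|\phi\|_{\rm Lip}\le1$ we obtain
$$|\nu(\Pi^{26}\phi)|\ll HR^{-26}+\delta R^C.\tag{8}$$

It remains to sum over frequencies. Let $\beta$ be the density of a sum of $26$ independent uniform variables on $[-1,1]$. It is Lipschitz, and $\beta(0)>0$. The function
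$$F(y)=\beta(y/L)\,\nu(\phi\circ v_y)$$
has $\|F\|_{\rm Lip}\ll1$, and $\widehat F(\lambda)=L\,\nu(\Pi^{26}\phi)$. By (8),
$$|\widehat F(\lambda)|\ll HR^{-2}+\delta R^C\qquad(R^{-1}\le|\lambda|\le R).$$

Fix a Schwartz function $\vartheta$ whose Fourier transform equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. Put $\vartheta_s(y)=s\vartheta(sy)$, and split
$$F=(F-F*\vartheta_R)+F*(\vartheta_R-\vartheta_{2/R})+F*\vartheta_{2/R}.$$
The first term is $O(1/R)$, because $F$ is Lipschitz. The second is $O(H/R+\delta R^C)$ by Fourier inversion. The third has derivative $O(1/R)$, because $F$ is bounded. Hence, for bounded $y$,
$$|\nu(\phi\circ v_y)-\nu(\phi)|\ll H/R+\delta R^C.$$

Take $R=\delta^{-1/(C+1)}$. If this is not large, the proposition is trivial. Every bounded element of $U_{m-1}$ is $v_yu$ with $y$ and $u\in U$ bounded, so the proof is complete. ∎

## 4. Translates of tori

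*Proof of Theorem C.* Put $T=\|n\|$. For every $g\in G$, the measure $g\mu$ is $O(H^C)$-tame by Lemma 2.1. It is also invariant under $\exp(\operatorname{Ad}(g)\mathfrak g_0)$. So if every unit vector of a subalgebra $\mathfrak u\subset\mathfrak w$ is within $\delta$ of $\operatorname{Ad}(g)\mathfrak g_0$, then $g\mu$ is $O(\delta)$-invariant under $\exp\mathfrak u$.

*Case $r=1$.* Write $w=\exp N$. Then $\operatorname{Ad}(w)Y'=Y'+[N,Y']$ for all $Y'\in\mathfrak g_0$. In particular $n=[N,Y]$, so $\|N_\alpha\|\gg\epsilon T$ for each simple root $\alpha$.

Each simple factor of $\mathfrak g$ is some $\mathfrak{so}(l,1)$. Its part of $\mathfrak g_0$ acts on its root space $\mathfrak g_\alpha$ by all infinitesimal rotations and dilations. So every unit vector of $\mathfrak w$ equals $[N,Y']$ for some $Y'\in\mathfrak g_0$ with $\|Y'\|\ll(\epsilon T)^{-1}$. Thus $w\mu$ is $O((\epsilon T)^{-1})$-invariant under $W$, and Lemma 2.2 applies.

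*Case $r\ge2$.* We first find $g_*\in AMW$ with
$$\|g_*\|\ll\epsilon^{-C},\qquad\operatorname{Ad}(g_*)(n/T)=\mathsf e,$$
where $\mathsf e$ is one of finitely many fixed vectors as in §3.

An element of $A$ scales the simple root components of $n/T$ to unit length. In the split cases this leaves finitely many choices of sign. For $\mathrm{SU}(2,1)$, the group $M$ is transitive on the unit circle of $\mathfrak g_1$. So we may assume that the $\mathfrak g_1$-component is $\mathsf e$.

Now take $i=1,\dots,r-1$ in turn. The $\mathfrak g_{i+1}$-component has the form $sY_{i+1}$ with $|s|\ll\epsilon^{-C}$. Applying $\operatorname{Ad}(\exp sY_i)$ removes it and leaves the lower components unchanged. This constructs $g_*$.

Put $\delta=\epsilon^{-C}/T$. The two-dimensional abelian algebra $\mathfrak l=\operatorname{Ad}(g_*w)\mathfrak g_0$ contains
$$\operatorname{Ad}(g_*)(n+Y)/T=\mathsf e+O(\delta).$$
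So every unit vector $Z\in\mathfrak l$ satisfies $\|[\mathsf e,Z]\|\ll\delta$, and hence lies within $O(\delta)$ of $\ker\operatorname{ad}\mathsf e=\mathfrak u_{r-1}$. Both spaces have dimension two. Therefore every unit vector of $\mathfrak u_{r-1}$ lies within $O(\delta)$ of $\mathfrak l$.

Thus $g_*w\mu$ is $O(\delta)$-invariant under $U_{r-1}$. Applying Proposition 3.1 once or twice, it is $O(H^C\delta^\kappa)$-invariant under $W$. Finally, apply Lemma 2.2 to $\phi\circ g_*^{-1}$. ∎

*Proof of Theorem A.* The measure $\mu$ is $A$-invariant and $K$ is compact, so we may take $g=w=\exp N$. Put $T=\|N\|$, which we may assume is at least a large multiple of $\epsilon^{-4}$. Write $N=N_1+N_2+N_3$ with $N_i\in\mathfrak g_i$. Then
$$\operatorname{Ad}(w)\mathsf h-\mathsf h=-N_1-2N_2-3N_3-\tfrac12[N_1,N_2].$$

If $r\le2$, the last two terms vanish, and we take $Y=\mathsf h$.

If $r=3$, let $\alpha$ be the short simple root and $\beta$ the long one. Choose $Y'\in\mathfrak a$ with $\alpha(Y')=0$ and $\beta(Y')=1$. The $\mathfrak g_i$-component of $\operatorname{Ad}(w)Y'$ is $O(T^i)$. Its $\mathfrak g_3$-component is
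$$-\tfrac16[N_\alpha,[N_\alpha,N_\beta]]+O(T^2),$$
which has norm $\gg(\epsilon T)^3$. Since $\dim\mathfrak g_3=1$, there is $Y=\mathsf h+sY'$, with $|s|\ll\epsilon^{-3}/T$, for which $\operatorname{Ad}(w)Y$ has no $\mathfrak g_3$-component. Its $\mathfrak g_1$-component is $-N_1+O(\epsilon^{-3})$, and its $\mathfrak g_2$-component is $O(\epsilon^{-3}T)$.

In every case $\|Y\|\asymp1$, and $\operatorname{Ad}(w)Y-Y$ has norm $\gg\epsilon T$ and is $\epsilon'$-regular with $\epsilon'\gg\epsilon^4$. Theorem C bounds the error by
$$O_{X,\operatorname{ht}(Ax_0)}\big(\mathcal S(\phi)\,\epsilon^{-C}T^{-\kappa}\big).$$
The assumed lower bound on $T$ absorbs the implied constant, after halving $\kappa$. ∎

## 5. Counting matrices

*Proof of Theorem B.* Take $G=\mathrm{SL}_3(\mathbb R)$ and $\Gamma=\mathrm{SL}_3(\mathbb Z)$, with $A$ diagonal and $W$ upper triangular. Implied constants, but not exponents, may now depend on $p$ and the norm. We may assume $T$ is large.

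Let $D$ be the diagonal matrix of the roots $d_1,d_2,d_3$ of $p$. The real matrices with characteristic polynomial $p$ form the $G$-conjugacy class of $D$. The integral ones fall into finitely many $\Gamma$-classes, by the Latimer–MacDuffee correspondence with ideal classes [LM]. It suffices to treat one class $\mathcal O$, say that of $g_0^{-1}Dg_0$. By Dirichlet's unit theorem, $Ag_0\Gamma$ is compact. Let $\mu$ be its invariant probability measure.

The invariant measure on $G/A\cong K\times W$ is $dk\,dw$. The map $w\mapsto n=wDw^{-1}-D$ is given by
$$n_{12}=(d_2-d_1)w_{12},\qquad n_{23}=(d_3-d_2)w_{23},\qquad n_{13}=(d_3-d_1)w_{13}-n_{12}w_{23}.$$
It is thus a diffeomorphism $W\to\mathfrak w$ with constant Jacobian. Write $w_n$ for its inverse.

Put $F_T(g\Gamma)=\#\{Z\in\mathcal O:\|gZg^{-1}\|<T\}$. Unfolding the sum over $\mathcal O$ gives, for a constant $c>0$,
$$\int_XF_T\,\phi\,d\mu_X=c\int_K\int_{\|k(D+n)k^{-1}\|<T}(kw_n\mu)(\phi)\,dn\,dk.\tag{9}$$
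For $\phi=1$, the right side is an invariant volume $V(T)$ of $\mathcal B_T$. The triangle inequality and scaling in $n$ give
$$V(T)=c'T^3+O(T^2),\qquad c'>0.$$

In (9) we have $\|n\|\ll T$. The region where $|n_{12}|$ or $|n_{23}|$ is less than $\epsilon T$ has volume $O(\epsilon T^3)$. Outside it, $\|n\|\gg\epsilon T$ and $n$ is $\epsilon'$-regular with $\epsilon'\gg\epsilon$. There we apply Theorem C, with $Y$ the normalized traceless part of $D$. (Theorem A would not suffice here, since the corner entry of $\log w_n$ is typically of size $T^2$.) Taking $\epsilon$ to be a small negative power of $T$, we get
$$\int_XF_T\,\phi\,d\mu_X=V(T)\,\mu_X(\phi)+O\big(\mathcal S(\phi)T^{3-\kappa}\big).$$

Let $\phi\ge0$ have integral $1$, support in $B(\rho)\Gamma$, and $\mathcal S(\phi)\ll\rho^{-C}$. Conjugation by $g\in B(\rho)$ changes norms by a factor $1+O(\rho)$. So for suitable $T_\pm=(1\pm O(\rho))T$,
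$$\int F_{T_-}\phi\,d\mu_X\le F_T(\Gamma)\le\int F_{T_+}\phi\,d\mu_X.$$
Hence
$$F_T(\Gamma)=V(T)+O\big(\rho T^3+T^2+\rho^{-C}T^{3-\kappa}\big).$$
Take $\rho=T^{-\kappa/(C+1)}$ and sum over the classes $\mathcal O$. The sum of the volumes $V(T)$ is $\operatorname{vol}(\mathcal B_T)$. ∎
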